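\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{proof}

\newcommand{\lra}{\longrightarrow}
\newcommand{\lfoc}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\rfoc}[1]{\mathrel{-_{#1}\mathord{\rightarrow}}}
\newcommand{\andp}{\wedge^{\!+}}
\newcommand{\andn}{\wedge^{\!-}}
\newcommand{\orp}{\vee^{\!+}}
\newcommand{\orn}{\vee^{\!-}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lsel}{\mathsf{L}}
\newcommand{\Rsel}{\mathsf{R}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\case}[1]{\smallskip\noindent{\em #1}}

\begin{document}
\pagestyle{plain}
\title{A Short Proof of Focusing in Intuitionistic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The focused sequent calculus LJF of Liang and Miller is sound and
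complete for first-order intuitionistic logic, however its atoms and
conjunctions are polarized.  Completeness theorems of this kind have
been obtained by translation into linear logic, by permuting
inferences, by proving cut and identity theorems for the focused
system, and by normalization in a model.  We give a direct proof by
induction on a cut-free unfocused derivation.  Its induction
hypothesis replaces the presence of a formula in a sequent by the
admissibility of selecting that formula for focus.  The argument needs
no metatheory of LJF, not even weakening.  It also applies to the
classical system LKF.
\end{abstract}

\section{Introduction}

A cut-free proof may work on one formula, turn to a second, and come
back to the first much later.  A focused proof is far less free to
interrupt itself.  How much proof theory does it take to pass from the
first kind of proof to the second?  For intuitionistic logic, we show
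that a suitable induction hypothesis is almost all that is needed.

\subsection{About the completeness of focusing}
\label{about}

Focused proofs, introduced by Andreoli \cite{andreoli}, alternate
between two phases.  Reading upward, the {\em asynchronous} phase
applies invertible rules for as long as possible.  The {\em
synchronous} phase then selects one formula and decomposes it without
interruption.

A naive induction on unfocused proofs fails at the synchronous rules.
Suppose that a proof ends with
\[
\infer[{\supset}L]{\Delta,A\supset B\vdash E}
                  {\Delta\vdash A & \Delta,B\vdash E}
\]
and that we have focused proofs of the premises.  The first need not
begin by focusing on $A$, and the second may focus on $B$ late and
many times.  The two proofs cannot simply be joined.

Notice, however, that the second proof has little need for $B$ to be
{\em present}.  It needs permission to {\em focus} on $B$.  We can
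grant that permission as soon as we have a proof with right focus on
$A$, since a focus on $B$ then extends downward to a focus on
$A\supset B$.  But this says that a right focus on $A$ suffices to
finish the whole proof, which is the permission needed by the first
premise.  We shall make such permissions the induction hypothesis.

\subsection{Results}

Our main result is a new proof of Theorem~1 of Liang and Miller
\cite{lm07}: the system LJF, recalled in Section~\ref{systems}, is
sound and complete for intuitionistic logic.  We treat their calculus
unchanged, with both quantifiers, both conjunctions, and an arbitrary
polarity for each atom.  We do not even require that polarity be
stable under substitution.  Section~\ref{validity} defines the
induction hypothesis, and Section~\ref{completeness} proves the
theorem in three short lemmas.  Section~\ref{classical} obtains
Theorem~2 of \cite{lm07}, on the classical system LKF, in the same
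way.

\subsection{Methodology and Related work}

The original proof \cite{lm07,lm09} translates intuitionistic formulas
into linear logic, converts proofs between two such translations, and
relies on Andreoli's theorem.  There are three main ways to prove a
focusing theorem without reducing it to another one.

The first is to rearrange the given proof by invertibility and
permutation lemmas.  This was Andreoli's method, and Miller and Saurin
\cite{ms07} made it modular.  Arguments that transform the given
derivation remain in use for new logics \cite{dp26,tokuo}.

The second is to prove cut and identity theorems for the focused
system, and to deduce from them that each unfocused rule is admissible
in it \cite{laurent,chaudhuri,simmons,lm21}.  The most concise
syntactic proof for intuitionistic logic that we know is of this kind.
It is due to Simmons \cite{simmons}, who treats a propositional
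variant of LJF extended with shifts and suspended formulas.

The third, and the closest to ours, is to build a model out of focused
provability, in the manner of Okada's proof of cut-elimination
\cite{okada}.  Herbelin and Lee \cite{hl09} do this for implication
and universal quantification, and Bastenhof \cite{bastenhof} for
extensions of the Lambek calculus.  Abel and Sattler \cite{as19} give
normalization by evaluation for the polarized propositional
$\lambda$-calculus; see also the continuation-passing models of Ilik
\cite{ilik}.  From this tradition we borrow quantification over all
extensions of a context and the use of continuations.  Our clauses for
asynchronous connectives are also familiar: they resemble the
conditions on Hintikka sets \cite{smullyan} and describe the branches
of an asynchronous phase, as do Zeilberger's patterns
\cite{zeilberger}.

Those models interpret a formula by recursion through all of its
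subformulas, using a closure operator or a monad for the positive
connectives.  A mutual induction on formulas, often called reflection
and reification, then connects the model to the calculus.  Our point
of departure is to {\em stop the recursion at the first synchronous
formula} and to interpret that formula by the admissibility of
focusing on it.  We have not found this interpretation in earlier
work.  With it, no closure operator is needed, reflection becomes one
application of an LJF rule, and reification becomes one asynchronous
phase.

As a result, the completeness proof uses no lemma on invertibility,
permutation, cut, identity, weakening, contraction, or substitution in
LJF.  It only applies the rules of LJF and never takes a focused proof
apart.  Its one operation on unfocused proofs is the substitution of a
term for a variable.  Like \cite{lm07} and \cite{simmons}, we start
from cut-free proofs.  The second and third methods also reprove
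Gentzen's cut-elimination theorem along the way; ours avoids that
work.

\section{Focusing in Intuitionistic Logic}
\label{systems}

We recall the two calculi to be compared.  Formulas are first-order
and are identified up to renaming of bound variables, and $\neg A$
abbreviates $A\supset\false$.  The {\em size} of a formula counts its
atoms, logical constants, connectives and quantifiers, so $A[t/x]$ has
the same size as $A$.

\begin{definition}
Fix any division of the atoms into positive and negative ones.  The
other {\em positive} formulas are $\true$, $\false$, $A\andp B$,
$A\vee B$ and $\exists xA$.  The other {\em negative} formulas are
$A\andn B$, $A\supset B$ and $\forall xA$.  A {\em context} is a
finite multiset of negative formulas and positive atoms.  A {\em goal}
is a positive formula or a negative atom.
\end{definition}

Throughout, $\Gamma$ is a context, $D$ is a goal, $A$, $B$, $E$ are
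arbitrary formulas, and $\Delta$, $\Theta$ are arbitrary finite
multisets of formulas.

\begin{figure}[t]
\[
\infer[\mathit{init}]{\Delta,a\vdash a}{}
\qquad
\infer[\false L]{\Delta,\false\vdash E}{}
\qquad
\infer[\true R]{\Delta\vdash\true}{}
\]
\[
\infer[W]{\Delta,A\vdash E}{\Delta\vdash E}
\qquad
\infer[C]{\Delta,A\vdash E}{\Delta,A,A\vdash E}
\]
\[
\infer[\wedge L]{\Delta,A_1\wedge A_2\vdash E}{\Delta,A_i\vdash E}
\qquad
\infer[\wedge R]{\Delta\vdash A\wedge B}{\Delta\vdash A & \Delta\vdash B}
\]
\[
\infer[\vee L]{\Delta,A\vee B\vdash E}{\Delta,A\vdash E & \Delta,B\vdash E}
\qquad
\infer[\vee R]{\Delta\vdash A_1\vee A_2}{\Delta\vdash A_i}
\]
\[
\infer[{\supset}L]{\Delta,A\supset B\vdash E}{\Delta\vdash A & \Delta,B\vdash E}
\qquad
\infer[{\supset}R]{\Delta\vdash A\supset B}{\Delta,A\vdash B}
\]
\[
\infer[\exists L]{\Delta,\exists xA\vdash E}{\Delta,A[y/x]\vdash E}
\quad
\infer[\exists R]{\Delta\vdash\exists xA}{\Delta\vdash A[t/x]}
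\quad
\infer[\forall L]{\Delta,\forall xA\vdash E}{\Delta,A[t/x]\vdash E}
\quad
\infer[\forall R]{\Delta\vdash\forall xA}{\Delta\vdash A[y/x]}
\]
\caption{The cut-free calculus LJ.  The formula $a$ is atomic,
$\wedge$ is either conjunction, and $y$ is not free in the conclusion.}
\label{lj}
\end{figure}

Intuitionistic provability is given by the cut-free calculus LJ
\cite{gentzen}, in the usual form with atomic initial sequents
\cite{ts} shown in Figure~\ref{lj}.  This calculus ignores polarity.
In particular, a proof written with plain conjunctions yields a proof
of any annotation of its end sequent with $\andp$ and $\andn$: carry
the annotations upward from the root.

\begin{figure}[t]
\centerline{\em Selection, release and storage}
\[
\infer[\mathit{Lf}]{[N,\Gamma]\lra[D]}{[N,\Gamma]\lfoc{N}[D]}
\qquad
\infer[\mathit{Rf}]{[\Gamma]\lra[P]}{[\Gamma]\rfoc{P}}
\qquad
\infer[R_l]{[\Gamma]\lfoc{P}[D]}{[\Gamma],P\lra[D]}
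\qquad
\infer[R_r]{[\Gamma]\rfoc{N}}{[\Gamma]\lra N}
\]
\[
\infer[{[\,]_l}]{[\Gamma],\Theta,C\lra\cR}{[C,\Gamma],\Theta\lra\cR}
\qquad
\infer[{[\,]_r}]{[\Gamma],\Theta\lra D}{[\Gamma],\Theta\lra[D]}
\]
\centerline{\em Asynchronous rules}
\[
\infer[\false L]{[\Gamma],\Theta,\false\lra\cR}{}
\qquad
\infer[\true L]{[\Gamma],\Theta,\true\lra\cR}{[\Gamma],\Theta\lra\cR}
\]
\[
\infer[\andp L]{[\Gamma],\Theta,A\andp B\lra\cR}{[\Gamma],\Theta,A,B\lra\cR}
\qquad
\infer[\vee L]{[\Gamma],\Theta,A\vee B\lra\cR}
  {[\Gamma],\Theta,A\lra\cR & [\Gamma],\Theta,B\lra\cR}
\]
\[
\infer[\andn R]{[\Gamma],\Theta\lra A\andn B}
  {[\Gamma],\Theta\lra A & [\Gamma],\Theta\lra B}
\qquad
\infer[{\supset}R]{[\Gamma],\Theta\lra A\supset B}{[\Gamma],\Theta,A\lra B}
\]
\[
\infer[\exists L]{[\Gamma],\Theta,\exists xA\lra\cR}{[\Gamma],\Theta,A[y/x]\lra\cR}
\qquad
\infer[\forall R]{[\Gamma],\Theta\lra\forall xA}{[\Gamma],\Theta\lra A[y/x]}
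\]
\centerline{\em Initial and synchronous rules}
\[
\infer[I_r]{[p,\Gamma]\rfoc{p}}{}
\qquad
\infer[I_l]{[\Gamma]\lfoc{n}[n]}{}
\qquad
\infer[\true R]{[\Gamma]\rfoc{\true}}{}
\]
\[
\infer[\andp R]{[\Gamma]\rfoc{A\andp B}}{[\Gamma]\rfoc{A} & [\Gamma]\rfoc{B}}
\qquad
\infer[\vee R]{[\Gamma]\rfoc{A_1\vee A_2}}{[\Gamma]\rfoc{A_i}}
\qquad
\infer[\exists R]{[\Gamma]\rfoc{\exists xA}}{[\Gamma]\rfoc{A[t/x]}}
\]
\[
\infer[{\supset}L]{[\Gamma]\lfoc{A\supset B}[D]}
  {[\Gamma]\rfoc{A} & [\Gamma]\lfoc{B}[D]}
\qquad
\infer[\andn L]{[\Gamma]\lfoc{A_1\andn A_2}[D]}{[\Gamma]\lfoc{A_i}[D]}
\qquad
\infer[\forall L]{[\Gamma]\lfoc{\forall xA}[D]}{[\Gamma]\lfoc{A[t/x]}[D]}
\]
\caption{The calculus LJF of \cite{lm07}.  The formula $P$ and the
atom $p$ are positive; the formula $N$ and the atom $n$ are negative;
$C$ is any formula allowed in a context; $y$ is not free in the
conclusion.}
\label{ljf}
\end{figure}

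Figure~\ref{ljf} gives LJF.  Its end sequents are the {\em unfocused}
sequents $[\Gamma],\Theta\lra\cR$, where $\cR$ is a formula $E$ or a
bracketed goal $[D]$.  The sequent $[\Gamma]\lfoc{A}[D]$ has a {\em
left focus} on $A$, and $[\Gamma]\rfoc{A}$ has a {\em right focus} on
$A$.

\section{Selectable Formulas and Validity}
\label{validity}

Say that an LJF sequent with context $\Gamma$ {\em holds} if it is
provable whenever $\Gamma$ is replaced by a context
$\Gamma'\supseteq\Gamma$.  A sequent that holds is provable, and it
still holds when its context is enlarged.

We may apply the rules of LJF to sequents that hold: {\em if the
premises hold, so does the conclusion}, provided that for $\exists L$
and $\forall R$ the premise holds with $A[t/x]$ for every term $t$.
For these two rules, first enlarge the context and then take $t$ to be
a fresh variable.  An instance of any other rule remains an instance
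when the same formulas are added to all its contexts.

We now name the permissions of Section~\ref{about}.

\begin{definition}
The sets $\Lsel(\Gamma)$ of {\em left-selectable} formulas and
$\Rsel(\Gamma,D)$ of {\em right-selectable} formulas are defined as
follows, for $A$ of either polarity.
\begin{itemize}
\item $A\in\Lsel(\Gamma)$ if, for all $\Gamma'\supseteq\Gamma$ and all
goals $D'$, whenever $[\Gamma']\lfoc{A}[D']$ holds, so does
$[\Gamma']\lra[D']$.
\item $A\in\Rsel(\Gamma,D)$ if, for all $\Gamma'\supseteq\Gamma$,
whenever $[\Gamma']\rfoc{A}$ holds, so does $[\Gamma']\lra[D]$.
\end{itemize}
\end{definition}

A formula will count as a hypothesis or conclusion of
$[\Gamma]\lra[D]$ when, along some branch of its asynchronous
decomposition, all the pieces are available.

\begin{definition}
\label{virtual}
The sets $\Hyp(\Gamma)$ and $\Con(\Gamma,D)$ are defined by the
following tables, by recursion on the size of formulas.
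\begin{center}\upshape
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{|l|l|}
\hline
Formula & belongs to $\Hyp(\Gamma)$\\
\hline\hline
negative $N$ & iff $N\in\Lsel(\Gamma)$\\
positive atom $p$ & iff $p\in\Gamma$\\
$\true$ & always\\
$\false$ & never\\
$A\andp B$ & iff both $A$ and $B$ do\\
$A\vee B$ & iff $A$ or $B$ does\\
$\exists xA$ & iff some $A[t/x]$ does\\
\hline\hline
Formula & belongs to $\Con(\Gamma,D)$\\
\hline\hline
positive $P$ & iff $P\in\Rsel(\Gamma,D)$\\
negative atom $n$ & iff $n=D$\\
$A\supset B$ & iff $B$ does and $A\in\Hyp(\Gamma)$\\
$A\andn B$ & iff $A$ or $B$ does\\
$\forall xA$ & iff some $A[t/x]$ does\\
\hline
\end{tabular}
\end{center}
\end{definition}

We write $\Delta\subseteq\Hyp(\Gamma)$ when every member of $\Delta$
is in $\Hyp(\Gamma)$.  The sets $\Lsel$ and $\Rsel$ grow with $\Gamma$
by definition, and hence so do $\Hyp$ and $\Con$; we use this without
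further mention.  The first line of each table, with the rules
$\mathit{Lf}$ and $\mathit{Rf}$, and the lines for atoms give
\begin{equation}
\label{self}
\Gamma\subseteq\Hyp(\Gamma)
\qquad\text{and}\qquad
D\in\Con(\Gamma,D).
\end{equation}

\begin{definition}
\label{valid}
The sequent $\Delta\vdash E$ is {\em valid}, written $\Delta\models E$,
if $[\Gamma]\lra[D]$ holds for all $\Gamma$ and $D$ such that
$\Delta\subseteq\Hyp(\Gamma)$ and $E\in\Con(\Gamma,D)$.
\end{definition}

Membership in $\Hyp$ and $\Con$ is an assumption in this definition,
so ``or'' and ``some'' in the tables turn into ``and'' and ``all''.
Unfolding one line of a table thus gives each of the following.
\begin{equation}
\label{async}
\begin{array}{l@{\quad}c@{\quad}l}
\Delta,\false\models E & & \text{always}\\
\Delta,\true\models E & \text{iff} & \Delta\models E\\
\Delta,A\andp B\models E & \text{iff} & \Delta,A,B\models E\\
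\Delta,A\vee B\models E & \text{iff} &
   \Delta,A\models E\ \text{ and }\ \Delta,B\models E\\
\Delta,\exists xA\models E & \text{iff} &
   \Delta,A[t/x]\models E\ \text{ for all }t\\
\Delta\models A\supset B & \text{iff} & \Delta,A\models B\\
\Delta\models A\andn B & \text{iff} &
   \Delta\models A\ \text{ and }\ \Delta\models B\\
\Delta\models\forall xA & \text{iff} &
   \Delta\models A[t/x]\ \text{ for all }t
\end{array}
\end{equation}
These eight lines match the eight asynchronous rules of LJF.

\section{The Completeness of LJF}
\label{completeness}

The first lemma builds an asynchronous phase.

\begin{lemma}
\label{phase}
Suppose that $\Delta,\Theta\models E$ and $\Delta\subseteq\Hyp(\Gamma)$.
Then
\begin{enumerate}
\item[(a)] $[\Gamma],\Theta\lra[D]$ holds whenever $E\in\Con(\Gamma,D)$;
\item[(b)] $[\Gamma],\Theta\lra E$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use induction on the total size of $\Theta$.  For empty
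$\Theta$ the claim is Definition~\ref{valid}.  Otherwise pick a
formula $A$ in $\Theta$.  If $A$ is negative or a positive atom,
remove it from $\Theta$ and add it to both $\Delta$ and $\Gamma$.  By
(\ref{self}) the induction hypothesis applies, and it gives the
premise of $[\,]_l$.  For any other $A$, use its asynchronous left
rule: by (\ref{async}) the induction hypothesis applies to every
premise.

(b) We use induction on the size of $E$, for all $\Theta$.  If $E$ is
a goal, then $E\in\Con(\Gamma,E)$ by (\ref{self}), and (a) gives the
premise of $[\,]_r$.  Otherwise use the asynchronous right rule for
$E$: by (\ref{async}) the induction hypothesis applies to every
premise. \qed
\end{proof}

The second lemma lets us use a selectable formula whatever its
polarity.

\begin{lemma}
\label{select}
Let $\Delta\subseteq\Hyp(\Gamma)$.  Then $[\Gamma]\lra[D]$ holds in
each of these cases:
\begin{enumerate}
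\item[(a)] $\Delta,A\models E$, with $A\in\Lsel(\Gamma)$ and
$E\in\Con(\Gamma,D)$;
\item[(b)] $\Delta\models A$, with $A\in\Rsel(\Gamma,D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $A$ is negative, then $A\in\Hyp(\Gamma)$ and
Definition~\ref{valid} applies.  If $A$ is positive, then
$[\Gamma],A\lra[D]$ holds by Lemma~\ref{phase}(a), so
$[\Gamma]\lfoc{A}[D]$ holds by $R_l$.  Now use $A\in\Lsel(\Gamma)$.

(b) If $A$ is positive, then $A\in\Con(\Gamma,D)$ and
Definition~\ref{valid} applies.  If $A$ is negative, then
$[\Gamma]\lra A$ holds by Lemma~\ref{phase}(b), so $[\Gamma]\rfoc{A}$
holds by $R_r$.  Now use $A\in\Rsel(\Gamma,D)$. \qed
\end{proof}

The third lemma is the induction on unfocused proofs.

\begin{lemma}
\label{main}
Every sequent provable in LJ is valid.
\end{lemma}
\begin{proof}
We use induction on the height of the proof, with the notation of
Figure~\ref{lj} for its last rule.  The rules $W$ and $C$ preserve
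validity by Definition~\ref{valid}.  The rules $\false L$, $\vee L$,
${\supset}R$, $\wedge R$ for $\andn$, and (together with $W$)
$\wedge L$ for $\andp$ are covered by (\ref{async}).  So are
$\exists L$ and $\forall R$: substituting $t$ for $y$ in the LJ proof
of the premise, after renaming its eigenvariables, does not change its
height, so every instance of the premise is valid.

For the remaining rules, fix $\Gamma$ and $D$ such that the antecedent
of the conclusion lies in $\Hyp(\Gamma)$ and its succedent lies in
$\Con(\Gamma,D)$.  We must show that $[\Gamma]\lra[D]$ holds.

\case{Rule $\mathit{init}$.}
If $a$ is positive, then $a\in\Gamma$ and $a\in\Rsel(\Gamma,D)$, and
$I_r$ supplies $[\Gamma]\rfoc{a}$.  If $a$ is negative, then
$a\in\Lsel(\Gamma)$ and $a=D$, and $I_l$ supplies
$[\Gamma]\lfoc{a}[D]$.

\case{Rule $\true R$.}
We have $\true\in\Rsel(\Gamma,D)$, and $[\Gamma]\rfoc{\true}$ holds.

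\case{Rules $\vee R$ and $\exists R$.}
The principal formula is in $\Rsel(\Gamma,D)$.  By the corresponding
LJF rule, so is the formula $A_i$ or $A[t/x]$ of the premise.  Apply
Lemma~\ref{select}(b).

\case{Rules $\wedge L$ for $\andn$, and $\forall L$.}
The principal formula is in $\Lsel(\Gamma)$.  By the corresponding LJF
rule, so is the formula $A_i$ or $A[t/x]$ of the premise.  Apply
Lemma~\ref{select}(a).

\case{Rule $\wedge R$ for $\andp$.}
We have $\Delta\models A$, $\Delta\models B$ and
$A\andp B\in\Rsel(\Gamma,D)$.  By Lemma~\ref{select}(b) it suffices to
show $A\in\Rsel(\Gamma,D)$.  So let $[\Gamma']\rfoc{A}$ hold, with
$\Gamma'\supseteq\Gamma$.  In any extension of $\Gamma'$, the rule
$\andp R$ turns a right focus on $B$ into one on $A\andp B$.  Hence
$B\in\Rsel(\Gamma',D)$, and Lemma~\ref{select}(b) at $\Gamma'$ shows
that $[\Gamma']\lra[D]$ holds, as required.

\case{Rule ${\supset}L$.}
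We have $\Delta\models A$, $\Delta,B\models E$ and
$A\supset B\in\Lsel(\Gamma)$.  Again it suffices to show
$A\in\Rsel(\Gamma,D)$.  So let $[\Gamma']\rfoc{A}$ hold, with
$\Gamma'\supseteq\Gamma$.  In any extension of $\Gamma'$ and for any
goal, the rule ${\supset}L$ turns a left focus on $B$ into one on
$A\supset B$.  Hence $B\in\Lsel(\Gamma')$, and Lemma~\ref{select}(a)
at $\Gamma'$ shows that $[\Gamma']\lra[D]$ holds, as required. \qed
\end{proof}

\begin{theorem}
For every assignment of polarities to atoms, $[\Gamma],\Theta\lra E$
is provable in LJF if and only if $\Gamma,\Theta\vdash E$ is provable
in LJ.  When $E$ is a goal, the same is true of
$[\Gamma],\Theta\lra[E]$.
\end{theorem}
\begin{proof}
For completeness, Lemma~\ref{main} gives $\Gamma,\Theta\models E$.  By
(\ref{self}) we may apply Lemma~\ref{phase} with $\Delta=\Gamma$: part
(b) gives the first sequent, and part (a) with $D=E$ gives the second.

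For soundness, erase all brackets, reading $[\Gamma]\lfoc{A}[D]$ as
$\Gamma,A\vdash D$ and $[\Gamma]\rfoc{A}$ as $\Gamma\vdash A$.  The
rules $\mathit{Rf}$, $R_l$, $R_r$, $[\,]_l$ and $[\,]_r$ become
repetitions, $\mathit{Lf}$ becomes $C$, and $\true L$ becomes $W$.
The rule $\andp L$ becomes two uses of $\wedge L$ and one of $C$.
Every other rule becomes a rule of LJ. \qed
\end{proof}

Although the argument contains no permutation step, it does reorder
inferences.  Take the example $a,\,a\supset b,\,b\supset c\vdash c$ of
\cite{lm07}, with $a$ and $b$ positive and $c$ negative, and call its
antecedent $\Gamma$.  Start from the backward-chaining LJ proof, whose
last rule acts on $b\supset c$.  The case ${\supset}L$ does not place
that rule at the root.  It records that $b\in\Rsel(\Gamma,c)$: once
$b$ is in the context, a focus on $b\supset c$ finishes the proof.  It
then processes the left premise $a,\,a\supset b\vdash b$ with the goal
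still equal to $c$.  This focuses on $a\supset b$, stores $b$, and
uses the recorded fact at the initial sequent for $b$.  The result is
the forward-chaining proof.

\section{Focusing in Classical Logic}
\label{classical}

For the classical system LKF of \cite{lm07}, the left and right halves
of the argument merge.  Formulas are now in negation normal form, with
implications read as disjunctions.  Atoms have arbitrary polarities,
and complementary literals have opposite polarities.  The other
positive formulas are $\cT$, $\cF$, $A\andp B$, $A\orp B$ and
$\exists xA$.  The other negative formulas are $\neg\cT$, $\neg\cF$,
$A\andn B$, $A\orn B$ and $\forall xA$.  In this section, a context
$\Gamma$ consists of positive formulas and negative literals.  The
rules are in Figure~\ref{lkf}.

\begin{figure}[t]
\[
\infer[{[\,]}]{\vdash[\Gamma],\Theta,C}{\vdash[\Gamma,C],\Theta}
\qquad
\infer[\mathit{Focus}]{\vdash[P,\Gamma]}{\mapsto[P,\Gamma],P}
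\qquad
\infer[\mathit{Release}]{\mapsto[\Gamma],N}{\vdash[\Gamma],N}
\]
\[
\infer[\mathit{ID}]{\mapsto[\neg p,\Gamma],p}{}
\qquad
\infer{\mapsto[\Gamma],\cT}{}
\qquad
\infer{\vdash[\Gamma],\Theta,\neg\cF}{}
\qquad
\infer{\vdash[\Gamma],\Theta,\neg\cT}{\vdash[\Gamma],\Theta}
\]
\[
\infer{\vdash[\Gamma],\Theta,A\andn B}
  {\vdash[\Gamma],\Theta,A & \vdash[\Gamma],\Theta,B}
\qquad
\infer{\vdash[\Gamma],\Theta,A\orn B}{\vdash[\Gamma],\Theta,A,B}
\qquad
\infer{\vdash[\Gamma],\Theta,\forall xA}{\vdash[\Gamma],\Theta,A[y/x]}
\]
\[
\infer{\mapsto[\Gamma],A\andp B}{\mapsto[\Gamma],A & \mapsto[\Gamma],B}
\qquad
\infer{\mapsto[\Gamma],A_1\orp A_2}{\mapsto[\Gamma],A_i}
\qquad
\infer{\mapsto[\Gamma],\exists xA}{\mapsto[\Gamma],A[t/x]}
\]
\caption{The calculus LKF of \cite{lm07}.  The formula $P$ and the
literal $p$ are positive; $N$ is negative; $C$ is any formula allowed
in a context; $y$ is not free in the conclusion.}
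\label{lkf}
\end{figure}

Classical provability is given by cut-free one-sided LK.  Its axioms
are $\vdash\Delta,a,\neg a$ for atomic $a$, $\vdash\Delta,\cT$ and
$\vdash\Delta,\neg\cF$.  Its rules are weakening, contraction, and the
one-sided forms of $\wedge R$, $\vee R$, $\forall R$ and $\exists R$
from Figure~\ref{lj}, for connectives of either polarity.

\begin{theorem}
The sequent $\vdash[\,],\Theta$ is provable in LKF if and only if
$\vdash\Theta$ is provable in LK.
\end{theorem}
\begin{proof}
Erasing brackets and focus turns each LKF rule into a derived rule of
LK, which gives soundness.

For completeness, define ``holds'' as before.  Let $A\in\Rsel(\Gamma)$
if, for all $\Gamma'\supseteq\Gamma$, whenever $\mapsto[\Gamma'],A$
holds, so does $\vdash[\Gamma']$.  Define $\Con(\Gamma)$ by recursion.
It contains a positive formula iff $\Rsel(\Gamma)$ does, and a
negative literal iff $\Gamma$ does.  It contains $\neg\cT$ but not
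$\neg\cF$.  It contains $A\orn B$ iff it contains both $A$ and $B$,
$A\andn B$ iff it contains at least one of them, and $\forall xA$ iff
it contains some $A[t/x]$.  These sets grow with $\Gamma$, and
$\Gamma\subseteq\Con(\Gamma)$ by $\mathit{Focus}$.  Write
$\models\Delta$ if $\vdash[\Gamma]$ holds whenever
$\Delta\subseteq\Con(\Gamma)$.  As in (\ref{async}), the conclusion of
a rule for a negative connective or constant is valid iff all its
premises are, taking all instances in the case of $\forall$.  The
three lemmas become the following.
\begin{enumerate}
\item {\em If $\models\Delta,\Theta$ and $\Delta\subseteq\Con(\Gamma)$,
then $\vdash[\Gamma],\Theta$ holds.}  Use induction on the size of
$\Theta$, storing or decomposing one formula as in
Lemma~\ref{phase}(a).

\item {\em If $\models\Delta,A$, with $\Delta\subseteq\Con(\Gamma)$
and $A\in\Rsel(\Gamma)$, then $\vdash[\Gamma]$ holds.}  For positive
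$A$ this is the definition of validity.  For negative $A$, use step~1,
then $\mathit{Release}$, then $A\in\Rsel(\Gamma)$.

\item {\em Every sequent provable in LK is valid.}  Use induction on
height.  Structural rules and rules for negative formulas are handled
as at the start of Lemma~\ref{main}.  For the other rules, let the
conclusion lie in $\Con(\Gamma)$.  An initial sequent gives a positive
literal $p\in\Rsel(\Gamma)$ with $\neg p\in\Gamma$, and we use
$\mathit{ID}$.  For $\cT$ we use its LKF axiom.  For $\orp$ and
$\exists$, the formula $A_i$ or $A[t/x]$ of the premise is in
$\Rsel(\Gamma)$, and step~2 applies.  For $A\andp B$, let
$\mapsto[\Gamma'],A$ hold with $\Gamma'\supseteq\Gamma$.  Then
$B\in\Rsel(\Gamma')$, so $\vdash[\Gamma']$ holds by step~2 for the
second premise.  Thus $A\in\Rsel(\Gamma)$, and step~2 applies to the
first premise.
\end{enumerate}
Completeness follows from step~3 and from step~1 with $\Delta$ and
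$\Gamma$ empty. \qed
\end{proof}

\section{Conclusion and Future Work}

The completeness of LJF and LKF follows by induction on cut-free
proofs, once a synchronous formula is required only to be selectable
for focus.  The asynchronous rules then preserve the induction
hypothesis by definition, and each synchronous rule is handled by one
use of its focused counterpart.

The argument is constructive, so it describes a focusing
transformation in continuation-passing style.  We have not studied
which LJ proofs this transformation identifies, or how it compares
with the transformations obtained from cut-elimination.  It would also
be natural to try the same interpretation in linear and modal logics,
where the extension of contexts must be replaced by an operation that
respects their structural rules.

\begin{thebibliography}{99}

\bibitem{as19}
A.~Abel and C.~Sattler.
Normalization by evaluation for call-by-push-value and polarized
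lambda calculus.
In {\em PPDP 2019}. arXiv:1902.06097.

\bibitem{andreoli}
J.-M. Andreoli.
Logic programming with focusing proofs in linear logic.
{\em J. of Logic and Computation}, 2(3):297--347, 1992.

\bibitem{bastenhof}
A.~Bastenhof.
Focalization and phase models for classical extensions of
non-associative Lambek calculus.
arXiv:1106.0399, 2011.

\bibitem{chaudhuri}
K.~Chaudhuri.
{\em The Focused Inverse Method for Linear Logic}.
PhD thesis, Carnegie Mellon University, 2006.

\bibitem{dp26}
A.~Das and T.~Pshenitsyn.
Wider systems for linear logic with fixed points: proof theory and
complexity.
arXiv:2602.10280, 2026.

\bibitem{gentzen}
G.~Gentzen.
Untersuchungen \"uber das logische Schlie{\ss}en.
{\em Mathematische Zeitschrift}, 39:176--210, 405--431, 1935.

\bibitem{hl09}
H.~Herbelin and G.~Lee.
Forcing-based cut-elimination for Gentzen-style intuitionistic sequent
calculus.
In {\em WoLLIC 2009}, LNCS 5514. Springer, 2009.

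\bibitem{ilik}
D.~Ilik.
Continuation-passing style models complete for intuitionistic logic.
{\em Annals of Pure and Applied Logic}, 164(6), 2013. arXiv:1102.1061.

\bibitem{laurent}
O.~Laurent.
A proof of the focalization property of linear logic.
Unpublished note, 2004.

\bibitem{lm07}
C.~Liang and D.~Miller.
Focusing and polarization in intuitionistic logic.
In {\em CSL 2007}, LNCS 4646. Springer, 2007. arXiv:0708.2252.

\bibitem{lm09}
C.~Liang and D.~Miller.
Focusing and polarization in linear, intuitionistic, and classical
logics.
{\em Theoretical Computer Science}, 410(46):4747--4768, 2009.

\bibitem{lm21}
C.~Liang and D.~Miller.
Focusing Gentzen's LK proof system.
Draft of March 2021.

\bibitem{ms07}
D.~Miller and A.~Saurin.
From proofs to focused proofs: a modular proof of focalization in
linear logic.
In {\em CSL 2007}, LNCS 4646. Springer, 2007.

\bibitem{okada}
M.~Okada.
A uniform semantic proof for cut-elimination and completeness of
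various first and higher order logics.
{\em Theoretical Computer Science}, 281:471--498, 2002.

\bibitem{simmons}
R.~J. Simmons.
Structural focalization.
{\em ACM Trans. on Computational Logic}, 15(3), 2014. arXiv:1109.6273.

\bibitem{smullyan}
R.~M. Smullyan.
{\em First-Order Logic}. Springer, 1968.

\bibitem{tokuo}
K.~Tokuo.
Multimodal logic programming with full formulas.
arXiv:2608.14297, 2026.

\bibitem{ts}
A.~S. Troelstra and H.~Schwichtenberg.
{\em Basic Proof Theory}.
Cambridge University Press, second edition, 2000.

\bibitem{zeilberger}
N.~Zeilberger.
Focusing and higher-order abstract syntax.
In {\em POPL 2008}. ACM, 2008.

\end{thebibliography}

\end{document}
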